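# Normal surfaces with free tangent sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the normal projective surfaces with free tangent sheaf in characteristic $p\geq5$, together with their vector fields, up to birational equivalence. Besides the abelian surfaces there are four explicit types, all birationally ruled, and each occurs for every such $p$. Only the abelian surfaces are local complete intersections. In characteristic two we show, under a hypothesis satisfied by the general classical Enriques surface, that its twistor line consists of all smooth surfaces with $c_1=0$ universally homeomorphic to it, up to Frobenius twist.

## Introduction

A normal compact complex surface with free tangent sheaf is a torus, by a theorem of Graf [G1]. In characteristic two this fails badly. Ekedahl, Hyland and Shepherd-Barron [EHS] and Schröer [S] discovered that the normal K3-like coverings of simply-connected Enriques surfaces have free tangent sheaf. These surfaces are singular, and birational to K3 surfaces or rational surfaces. Their vector fields produce the twistor lines in the moduli stack of Enriques surfaces.

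This raises two questions. Which normal surfaces have free tangent sheaf? And does a twistor line describe the different algebraic structures on one topological object, as the name chosen in [S] suggests?

For smooth varieties the first question goes back to Igusa; see Rössler and Schröer [RS] for its history. For singular surfaces, sufficient conditions in characteristic two appear in [S, Section 6]. Matsumoto [M] determined the singularities of normal K3-like coverings, and Graf [G2] studied the local problem for rational double points and $F$-pure singularities. The goal of this paper is a global answer for all $p\geq5$, with no assumption on the singularities.

The ground field $k$ is algebraically closed of characteristic $p>0$, surfaces are integral and projective, and $C$ denotes the Cartier operator.

**Theorem.** (Compare Theorems 4.3 and 5.2.) *Let $X$ be a normal surface in characteristic $p\geq5$ with $\Theta_X\simeq\mathcal O_X^{\oplus2}$ that is not abelian. Then $k(X)=k(B)(w)$, where $B$ is $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve, and the global vector fields are dual to the span of an invariant form $\alpha$ on $B$ and one of the following forms $\theta$:*

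| Type | $\theta$ | Condition |
|---|---|---|
| I | $dw/w$ | |
| II | $dw$ | |
| III | $dw+w\alpha$ | $C\alpha=\alpha$ |
| IV | $dw+\beta$ | $\beta\in\Omega^1_{k(B)}$, $C\beta=\alpha$, $C\alpha=0$ |

*Conversely, every such pair $\alpha,\theta$ comes from a singular normal surface with free tangent sheaf.*

An example of Type I is
$$x_0x_1x_2z=(x_0+x_1+x_2)^p\quad\text{in}\quad\mathbb P(1,1,1,p-3).$$
Here $d\log(x_1/x_0)$ and $d\log(x_2/x_0)$ have no poles, because the $x_i$ vanish to order $p$.

The bound $p\geq5$ is sharp: for $p=2,3$ there are bielliptic surfaces with free tangent sheaf [RS]. The first step in the proof is a congruence for Chern numbers. It shows that nothing resembling a K3-like covering, with its hypersurface singularities, exists in higher characteristics.

**Theorem.** (Compare Theorem 1.3.) *For $p\geq5$, a normal surface with free tangent sheaf that is a local complete intersection is abelian.*

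The main idea for the remaining cases is that the non-rational singularity on a rational $X$ must have multiplicity at least five. No vector field can move such a point, so all of them lift to its blowing-up. This puts the minimal model program at our disposal. The converse is proved by blowing up orbits of length $p$.

Our answer to the second question is the following.

**Theorem.** (Compare Theorem 6.1.) *Let $Y$ be a simply-connected Enriques surface whose K3-like covering is normal, with at least two distinct canonical lines. Up to Frobenius twist, the smooth surfaces with $c_1=0$ that are universally homeomorphic to $Y$ are exactly the Enriques surfaces on its twistor line.*

The first theorem is a birational classification, and does not list isomorphism classes. We obtain no classification for $p=2,3$.

The paper is organized as follows. Section 1 contains the congruence. Section 2 determines which singularities a vector field can move. In Section 3 we construct invariant rulings, and in Section 4 we deduce the normal forms. Section 5 proves existence, and Section 6 treats Enriques surfaces.

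## 1. Characteristic classes

Let $K$ be the function field of a surface. A *frame* is a two-dimensional restricted Lie subalgebra $\mathfrak g\subset\operatorname{Der}_k(K)$ that spans $\operatorname{Der}_k(K)$ over $K$. We regard its dual $\mathfrak g^\vee$ as a space of rational 1-forms.

A frame *acts* on a normal model $V$ of $K$ if it consists of global vector fields. A point is *fixed* if its maximal ideal is invariant. An action lifts to the blowing-up of an invariant ideal. Vector fields also descend along proper morphisms $f$ with $f_*\mathcal O=\mathcal O$.

Now let $X$ be a normal surface with free tangent sheaf. Then $\mathfrak g=H^0(X,\Theta_X)$ is a frame, $\mathfrak g^\vee=H^0(X_{\rm reg},\Omega^1)$, and $\omega_X=\mathcal O_X$. Let $r:S\to X$ be the minimal resolution. We have $K_S=-E$ for an effective divisor $E$ whose support is the preimage of the non-rational singularities. All other singularities are rational double points. The next statement is in the spirit of Umezu's analysis of surfaces with trivial dualizing sheaf [U].

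**Proposition 1.1.** *Suppose $p\geq5$ and that $X$ is not abelian. Then $\chi(\mathcal O_X)\in\{1,2\}$, and one of the following holds:*

1. *$S$ is a K3 surface and $E=0$.*
2. *$S$ is rational, and $X$ has exactly one non-rational singularity, of geometric genus one.*
3. *$S$ is birationally ruled over an elliptic curve $B$, whose invariant forms lie in $\mathfrak g^\vee$.*

*Proof.* If $E=0$, then $S$ is abelian or K3, by the classification of surfaces. An abelian surface contains no rational curves, so we are in case (1), with $\chi(\mathcal O_X)=2$.

If $E\neq0$, then $S$ is birationally ruled over a curve of some genus $g$. The global 1-forms on this curve give elements of $\mathfrak g^\vee$ that are proportional over $K$. Hence they are proportional over $k$, and $g\leq1$.

Consider the sequence $0\to\omega_S\to\mathcal O_S\to\mathcal O_E\to0$. Since $R^1r_*\omega_S=0$, the length of $R^1r_*\mathcal O_S$ is $h^1(\mathcal O_E)$. The exact sequence
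$$H^1(\mathcal O_S)\longrightarrow H^1(\mathcal O_E)\longrightarrow H^2(\omega_S)\longrightarrow0$$
gives $1\leq h^1(\mathcal O_E)\leq1+g$. The assertions follow from $\chi(\mathcal O_X)=1-g+h^1(\mathcal O_E)$. ∎

The following is an instance of Atiyah's principle that a connection kills characteristic classes.

**Proposition 1.2.** *If $X$ is a local complete intersection, then $p$ divides $24\chi(\mathcal O_X)$.*

*Proof.* Put $\tilde\Omega=\Theta_X^\vee$, which receives a derivation $d:\mathcal O_X\to\tilde\Omega$. Each coherent sheaf $\mathcal F$ has an extension of principal parts
$$0\longrightarrow\mathcal F\otimes\tilde\Omega\longrightarrow P(\mathcal F)\longrightarrow\mathcal F\longrightarrow0,$$
whose splittings are the connections with values in $\tilde\Omega$. The functor $P$ is exact, because $\tilde\Omega$ is locally free.

A bounded complex $\mathcal E^\bullet$ of vector bundles therefore has an Atiyah class $a$ with values in $\tilde\Omega$, which depends only on its class in the derived category. Set
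$$\gamma(\mathcal E^\bullet)=\operatorname{tr}(a^2)\in H^2(X,\Lambda^2\tilde\Omega)=H^2(X,\omega_X)=k.$$
As usual, $\gamma(\mathcal E^\bullet)=\sum(-1)^i\gamma(\mathcal E^i)$; compare [HL, Section 10.1].

For a vector bundle $\mathcal E$, the element $\gamma(\mathcal E)$ is the image of the corresponding class in $H^2(X,\Omega^2_X)$ under $\Omega^2_X\to r_*\omega_S\to\omega_X$. The second map is compatible with the trace maps of Serre duality. So $\gamma(\mathcal E)$ can be computed in the Hodge cohomology of the smooth surface $S$. Up to a universal sign, it is $(c_1^2-2c_2)(\mathcal E)$ modulo $p$.

A projective embedding resolves $\Omega^1_X$ by two vector bundles. We have $c_1(\Omega^1_X)=0$, and Riemann–Roch for local complete intersections [F, Corollary 18.3.1] gives $c_2(\Omega^1_X)=12\chi(\mathcal O_X)$. Thus $\gamma(\Omega^1_X)=\pm24\chi(\mathcal O_X)$.

Finally, let $D_1,D_2\in\mathfrak g$ and $\theta_1,\theta_2\in\mathfrak g^\vee$ be dual bases. The Lie derivatives define a connection
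$$\eta\longmapsto L_{D_1}\eta\otimes\theta_1+L_{D_2}\eta\otimes\theta_2$$
on $\Omega^1_X$. Hence $\gamma(\Omega^1_X)=0$. ∎

Combining the two propositions, we get:

**Theorem 1.3.** *If $p\geq5$ and $X$ is a local complete intersection, then $X$ is abelian. In particular, case (1) of Proposition 1.1 does not occur.*

## 2. Vector fields at singularities

From here to the end of Section 5 we assume $p\geq5$. A derivation $D$ of a local ring *moves* the closed point if $D(\mathfrak m)\not\subset\mathfrak m$. The first lemma is close to results of Wahl and Hirokado on lifting vector fields; see the discussion in [MS]. We include a direct proof.

**Lemma 2.1.** *A rational double point that is moved by a derivation has type $A_{n-1}$ with $p\mid n$, or type $E_8$ with $p=5$.*

*Proof.* Write the completion as $k[[x,y,z]]/(f)$, and lift $D$ to the power series ring. After permuting the variables and multiplying $D$ by a unit, we have $Dz=1$. For a power series $\varphi$, put
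$$\varphi^\sharp=\sum_{i=0}^{p-1}\frac{(-z)^i}{i!}D^i\varphi.$$
Then $\varphi^\sharp\equiv\varphi$ modulo $z$, and $D\varphi^\sharp\in(z^{p-1})$. Moreover, $f^\sharp$ is a unit multiple of $f$. Replacing $x,y,f$ by $x^\sharp,y^\sharp,f^\sharp$, we get $\partial f/\partial z\in(z^{p-1})$. This means
$$f=g(x,y)+z^ph.$$

Suppose the quadratic part of $g$ is degenerate. We may assume $g=x^2+y^j$ with $3\leq j\leq\infty$. Since the singularity is rational, $f$ contains a monomial of weight less than $4$ for the weights $(2,1,1)$, and a monomial of weight less than $6$ for the weights $(3,2,1)$. The first condition forces $j=3$. The second forces $p=5$ and $h$ to be a unit. This is type $E_8$.

Otherwise the singularity is $xy=z^n$ in suitable coordinates, and
$$yDx+xDy-nz^{n-1}Dz\in(xy-z^n).$$
The linear terms show $Dx,Dy\in\mathfrak m$, so $Dz$ is a unit. Setting $x=y=0$ gives $p\mid n$. ∎

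Next let $x\in X$ be a Gorenstein singularity of geometric genus one. Let $E$ be the anticanonical cycle on its minimal resolution, and put $d=-E^2$ and $\mathcal L=\mathcal O_E(-E)$. We use the theorem of Laufer and Reid ([R, Chapter 4], [KM, Theorem 4.57]), whose proof is valid in all characteristics:

- For $d\leq3$ the singularity is a hypersurface.
- For $d\geq3$ its multiplicity and embedding dimension are $d$, its tangent cone has coordinate ring $R=\bigoplus_{n\geq0}H^0(E,\mathcal L^n)$, and the blowing-up of $x$ is normal with only rational double points over $x$.

For $d=4$ the local ring is Gorenstein of codimension two, hence a complete intersection.

**Lemma 2.2.** *If $d\geq5$, no derivation moves $x$.*

*Proof.* For $n>0$ we have $H^1(\mathcal L^n)=0$ by relative vanishing, and dually $H^0(\mathcal L^{-n})=0$. So $R$ is the full module of twisted global sections of a sheaf on $\mathbb P^{d-1}$, and is Cohen–Macaulay. Its Hilbert series is
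$$\frac{1+(d-2)T+T^2}{(1-T)^2}.$$
An Artinian reduction vanishes in degree three. Therefore the ideal $I\subset k[x_1,\dots,x_d]$ of $R$ is generated by quadrics and cubics.

A derivation moving $x$ induces a non-zero derivation of degree $-1$ on $R$. In suitable coordinates, $I$ is thus stable under $\partial/\partial x_d$. Expand a generator in powers of $x_d$. Since $p>3$, repeated differentiation shows that all coefficients lie in $I$. So $I$ is generated by forms of degree at least two in $x_1,\dots,x_{d-1}$.

Hence $\operatorname{Proj}R$ has embedding dimension $d-1\geq4$ at the point $(0:\dots:0:1)$. But it is a closed subscheme of a surface with only rational double points, a contradiction. ∎

## 3. Invariant rulings

**Proposition 3.1.** *Let $X$ be a normal rational surface with free tangent sheaf. Then $\mathfrak g$ acts on a birational model $V$ that has a fibration $V\to\mathbb P^1$ whose generic fiber is a projective line.*

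*Proof.* By Theorem 1.3, the non-rational singularity of $X$ is not a complete intersection, so $d\geq5$. By Lemma 2.2 it is fixed. We blow it up, and keep blowing up fixed singular points as long as there are any. The result is a surface with $\mathfrak g$-action whose singularities are as in Lemma 2.1.

Now run the minimal model program. The action descends at each step. Each birational step contracts a curve to a point with positive discrepancies, that is, to a smooth point. So no new singularities appear.

If the program ends with a fibration, we are done. Otherwise it ends with a Gorenstein del Pezzo surface $Z$ of Picard number one. The ranks of its singularities add up to $9-K_Z^2$, which leaves four cases.

**Case (i): $Z=\mathbb P^2$.** Here $\mathfrak g\subset\mathfrak{sl}_3$ is solvable. Lie's theorem holds for representations of dimension less than $p$, so there is a fixed point. Its blowing-up is the desired $V$.

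**Case (ii): $p=7$ and $K_Z^2=3$, with an $A_6$-singularity.** On the minimal resolution, the orthogonal complement of the canonical class has discriminant $3$. It has no sublattice of finite index with discriminant $7$. So this case does not occur.

**Case (iii): $p=5$ and $K_Z^2=1$.** The base scheme of $|-K_Z|$ is invariant, and is a reduced smooth point. Its blowing-up is an elliptic fibration with an invariant section. The vector fields descend to the base, so some non-trivial combination of a basis of $\mathfrak g$, with coefficients in $k(\mathbb P^1)$, is vertical. This combination is a vector field on the generic fiber that vanishes at the origin, hence is zero. This is impossible for a frame.

**Case (iv): $p=5$ and $K_Z^2=5$, with an $A_4$-singularity.** Martin and Stadlmayr [MS] observed that this surface has more vector fields than its resolution. We need them explicitly.

The surface is unique, since its resolution is obtained from the plane by blowing up four infinitely near points along an ordinary flex. It is therefore the sextic
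$$x_1x_5=x_3^2+x_2^3\quad\text{in}\quad\mathbb P(1,2,3,5).$$
The complement of the prime divisor $L=\{x_1=0\}$ is an affine plane, with coordinates $x=x_2/x_1^2$ and $y=x_3/x_1^3$. Put $h=y^2+x^3$. The polynomials with pole order at most five along $L$ have the basis $1,x,y,x^2,xy,h$, with pole orders $0,2,3,4,5,5$.

A global vector field $D$ raises pole orders along $L$ by at most one, and does not raise those divisible by $p$. Thus
$$Dx\in\langle1,x,y\rangle,\qquad Dy\in\langle1,x,y,x^2\rangle,\qquad Dh\in\langle1,x,y,x^2,xy,h\rangle.$$
Solving these linear conditions shows that $D$ lies in the span of
$$A=2y\partial_x-3x^2\partial_y,\qquad H=2x\partial_x+3y\partial_y,\qquad x\partial_y,\qquad\partial_x,\qquad\partial_y.$$
These fields have weights $1,0,-1,-2,-3$. Let $\mathfrak b$ be the span of the last four. They are affine-linear, so if $\mathfrak g\subset\mathfrak b$ we are reduced to Case (i).

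Otherwise $\mathfrak g$ has a basis $A'\in A+\mathfrak b$, $H'\in\mathfrak b$. We have
$$[A,\partial_y]=-2\partial_x,\qquad[A,\partial_x]=x\partial_y,\qquad[A,x\partial_y]=-H.$$
If the highest weight in $H'$ were negative, then $[A',H']$ would be an element of $\mathfrak g\cap\mathfrak b=kH'$ with a larger highest weight. So we may assume that $H'$ has leading term $H$.

The substitutions $(x,y)\mapsto(x+a,\,y+bx+c)$ extend to automorphisms of $Z$, and one of them turns $H'$ into $H$. The five eigenvalues of $\operatorname{ad}H$ are distinct in $k$, so now $\mathfrak g=\langle A,H\rangle$. This algebra preserves the net $\langle x^2,xy,h\rangle$, because
$$A(x^2)=4xy,\qquad A(xy)=2h,\qquad A(h)=0.$$
The net defines a birational map to $\mathbb P^2$, since $h/x^2=(y/x)^2+x$. We are again in Case (i). ∎

## 4. Normal forms

Recall that a closed rational 1-form $\eta$ is exact if and only if $C\eta=0$, and logarithmic if and only if $C\eta=\eta$. For each derivation $D$ we have Cartier's formula
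$$(C\eta)(D)^p=\eta(D^p)-D^{p-1}(\eta(D)).\tag{1}$$
In particular, $C$ maps the closed forms in $\mathfrak g^\vee$ to $\mathfrak g^\vee$.

**Lemma 4.1.** *Let $F$ be the function field of a curve, and $0\neq\alpha\in\Omega^1_F$. Let $\eta=\lambda\,dw/w+R\alpha$ with $\lambda\in\mathbb F_p^\times$ and $R\in F[w,w^{-1}]$. If $\eta$ is closed and $C\eta=\eta$, then $\eta=\lambda\,d\log(\varphi w)$ for some $\varphi\in F^\times$.*

*Proof.* Closedness means $R=\sum r_jw^{pj}$. The second condition reads
$$\sum w^jC(r_j\alpha)=\sum w^{pj}r_j\alpha.$$
The extreme exponents show that $r_j=0$ for $j\neq0$. Then $\lambda^{-1}r_0\alpha$ is fixed by $C$, hence logarithmic. ∎

In the irrational case we have no model on which $\mathfrak g$ acts along the whole generic fiber. The next lemma takes its place.

**Lemma 4.2.** *Suppose $X$ is as in case (3) of Proposition 1.1, with ruling $f:S\to B$ and invariant form $\alpha$. Suppose $K=k(B)(w)$, and that $\mathfrak g^\vee$ contains $\theta=dw+R\alpha$ with $R\in k(B)[w]$. Then $\deg R\leq2$.*

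*Proof.* Assume that $N=\deg R\geq3$. Call a component of a fiber *visible* if it is not contracted by $r:S\to X$. Every fiber has a visible component, because the exceptional locus is negative-definite.

Let $\Gamma\subset f^{-1}(b)$ be visible. It has multiplicity one, since $\alpha$ has no zeros on $X_{\rm reg}$. We can thus blow down the other components and make $\Gamma$ a smooth fiber. Near this fiber, the complement of the section $w=\infty$ has an affine coordinate $a(w-\varphi)$ with $a,\varphi\in k(B)$.

The form $\alpha\wedge\theta=\alpha\wedge dw$ has order zero along $\Gamma$. So $a$ is a unit at $b$, and we may take $T=w-\varphi$ as coordinate. Write $\varphi'=d\varphi/\alpha$. Regularity of $\theta$ along $\Gamma$ means
$$R(T+\varphi)+\varphi'\in\mathcal O_{B,b}[T].\tag{2}$$
As $b$ is arbitrary, the leading coefficient of $R$ is a non-zero constant.

Suppose the same fiber has a second visible component, with coordinate $w-\varphi-\delta$. Then $\delta$ has a pole of some order $m\geq1$ at $b$. By (2), the function $R(\delta+\varphi)+\varphi'$ has a pole of order exactly $Nm$. By (2) for the second component, adding $\delta'$ makes this function regular. So $Nm\leq m+1$, a contradiction.

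Each fiber therefore has exactly one visible component. Blowing down all the others gives a $\mathbb P^1$-bundle over $B$. On it, $\alpha\wedge dw$ has divisor $-2\sigma$, where $\sigma$ is the section $w=\infty$. Since $B$ is elliptic, $\sigma^2=0$. But the total transform of $\sigma$ on $S$ is contracted by $r$, a contradiction. ∎

**Theorem 4.3.** *Let $X$ be a non-abelian normal surface with free tangent sheaf. Then $\mathfrak g^\vee$ has one of the Types I–IV.*

*Proof.* By Theorem 1.3, we are in case (2) or (3) of Proposition 1.1. In case (2), choose $V\to\mathbb P^1$ as in Proposition 3.1.

*Step 1.* Suppose $X$ is rational and $\mathfrak g\to H^0(\Theta_{\mathbb P^1})$ is injective. In a suitable coordinate $t$, a basis $D,H$ of $\mathfrak g$ maps to $\partial_t,t\partial_t$. Let $\theta,\eta$ be the dual basis, so that $dt=\theta+t\eta$. The form $\eta$ is closed, because it annihilates $[\mathfrak g,\mathfrak g]$. By (1) it is logarithmic.

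The vertical field $H-tD$ is regular on the generic fiber, and $\eta(H-tD)=1$. So the restriction of $\eta$ to this fiber has no zeros. It thus has two simple poles, with residues $\pm\lambda\in\mathbb F_p^\times$. The residues differ, so both poles are rational over $k(t)$. Away from them $\mathfrak g$ generates the tangent sheaf, so $\eta$ is regular there.

Lemma 4.1 now gives $\eta=\lambda\,du/u$ with $K=k(t,u)$. Take $B=\mathbb G_m$ with coordinate $u$, and set $\alpha=-\eta$ and $w=t$. Then $\theta=dw+w\alpha$, which is Type III.

*Step 2.* In all other cases, $\mathfrak g^\vee$ contains a non-zero form $\alpha$ from the base of the ruling. If $X$ is rational, $\alpha$ is dual to a global vector field on $\mathbb P^1$, so it is an invariant form on $B=\mathbb G_a$ or $B=\mathbb G_m$. Put $F=k(B)$. Extend $\alpha$ to a basis $\alpha,\theta$, with dual basis $D',D$.

The field $D$ is vertical. It is regular on the generic fiber $\mathbb P^1_F$, and $\theta$ is regular at all points of this fiber where $D$ does not vanish. For rational $X$ this holds because $\mathfrak g$ acts on $V$. For irrational $X$ it holds because $\alpha\wedge\theta$ has divisor $-E$, and all horizontal exceptional curves lie in $E$.

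Since $D^p\in\mathfrak g$ is vertical, we may rescale so that $D^p=D$ or $D^p=0$. As an element of $\mathfrak{sl}_2(F)$, the field $D$ then has eigenvalues in $\mathbb F_p$. After rescaling once more, a suitable coordinate gives $D=w\partial_w$ or $D=\partial_w$. In both cases $d\theta=c\,\theta\wedge\alpha$ for a structure constant $c\in k$.

*Step 3.* Let $D=w\partial_w$. Then $\theta=dw/w+R\alpha$ with $R\in F[w,w^{-1}]$, and $w\,\partial R/\partial w=c$. This forces $c=0$, so $\theta$ is closed. By (1) we have $C\theta\in\theta+k\alpha$.

The additive map $C-1$ is surjective on $k\alpha$. Changing $\theta$ by a multiple of $\alpha$, we achieve $C\theta=\theta$. Lemma 4.1 gives Type I.

*Step 4.* Let $D=\partial_w$. Then $\theta=dw+R\alpha$ with $R\in F[w]$ and $\partial R/\partial w=c$. We have $\deg R\leq2$. For irrational $X$ this is Lemma 4.2. For rational $X$ it holds because $D'w=-R$ and $D'$ is regular at $w=\infty$. Hence $R=cw+\rho$ with $\rho\in F$.

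Suppose $c=0$. Then $C\theta=C(\rho\alpha)=\mu\alpha$ for some $\mu\in k$. If $C\alpha\neq0$, we make $\mu=0$ by changing $\theta$ by a multiple of $\alpha$. If $\mu=0$, then $\rho\alpha$ is exact, and a translation of $w$ gives Type II. Otherwise $C\alpha=0$ and $\mu\neq0$, and rescaling $\alpha$ gives Type IV.

Suppose $c\neq0$, and rescale $\alpha$ so that $c=1$. Then $[D',D]=D$. The center of $\mathfrak g$ is trivial and $(\operatorname{ad}D')^p=\operatorname{ad}D'$, so $D'^p=D'$. By (1) we get $C\alpha=\alpha$, say $\alpha=da/a$ with $a\in F^\times$.

The form $a\theta=d(aw)+a\rho\alpha$ is closed, and annihilates $D'=D'^p$. So (1) gives $C(a\rho\alpha)=0$. Write $a\rho\alpha=d(a\varphi)$ with $\varphi\in F$. Replacing $w$ by $w+\varphi$ gives Type III. ∎

## 5. Blowing up orbits

Suppose a frame $\mathfrak g$ acts on a normal surface $V$. For a basis $D_1,D_2$, let $E_V$ be the zero divisor of $D_1\wedge D_2$. If $E_V=0$, then $\mathfrak g\otimes\mathcal O_V\to\Theta_V$ is bijective in codimension one, and hence bijective. Our task is therefore to make $E_V$ contractible.

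The construction is modelled on the boundary blowing-ups of toric surfaces used by Gross, Hacking and Keel [GHK]. Points are replaced by the infinitesimal orbits studied in [S, Section 2].

**Lemma 5.1.** *Let $P$ be a smooth point of both $V$ and $(E_V)_{\rm red}$ that is not fixed. Let $m$ be the multiplicity of the component of $E_V$ through $P$. Then some sequence of at most $pm$ point blowing-ups over $P$ produces a curve $\Gamma_P$ at whose generic point $\mathfrak g$ freely generates the tangent sheaf.*

*Proof.* Let $G$ be the height-one group scheme with Lie algebra $\mathfrak g$. Evaluation of $\mathfrak g$ at $P$ has rank one, so the orbit of $P$ is curvilinear of length $p$. Its ideal is $(u,s^p)$ for suitable parameters $u,s$, and $Ds$ is a unit for some $D\in\mathfrak g$.

The action lifts to the blowing-up $V'$ of this ideal. This is a normal surface, whose minimal resolution arises from $p$ point blowing-ups. In the chart $u=s^pu'$, the exceptional curve $\Gamma'$ is $s=0$, and $D$ is transversal to it. Since $du\wedge ds=s^p\,du'\wedge ds$, its multiplicity $m'$ in $E_{V'}$ is at most $pm-p$.

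If $m'>0$, repeat the construction at a general point of $\Gamma'$. Now the orbit is transversal to the curve, so the next exceptional curve has multiplicity $m'-p$. All multiplicities are non-negative, because $\mathfrak g$ acts at every stage. After at most $m$ steps in total, we reach multiplicity zero. ∎

**Theorem 5.2.** *For each pair $\alpha,\theta$ of Type I–IV, the field $k(B)(w)$ has a singular normal projective model $X$ whose tangent sheaf is freely generated by the dual vector fields.*

*Proof.* *Step 1: a smooth model.* Let $\xi$ be the invariant vector field dual to $\alpha$. In Types I, II and III the dual fields are, respectively,
$$\xi,\ w\partial_w;\qquad\xi,\ \partial_w;\qquad\xi-w\partial_w,\ \partial_w.$$
They span frames, where in Type III we use $\xi^p=\xi$. These frames act on $V=\bar B\times\mathbb P^1$, with $\bar B$ the smooth completion of $B$.

In Type IV the dual fields commute, and span a frame by (1). Note that $\beta$ is unique up to an exact form, which a translation of $w$ absorbs.

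For $B=\mathbb G_a$ we may take the fields $\partial_t-t^{p-1}\partial_w$ and $\partial_w$. In the coordinates $u=1/t$ and $s=w/t^{p-1}$ they become
$$-u^2\partial_u+(su-1)\partial_s\quad\text{and}\quad u^{p-1}\partial_s.$$
So they act on the Hirzebruch surface $V$ with invariant $p-1$.

For $B$ supersingular, choose at each pole $b$ of $\beta$ a regular local form $\beta_b$ with $C\beta_b=\alpha$, and write $\beta-\beta_b=d\varphi_b$. The local coordinates $w+\varphi_b$ define a $\mathbb P^1$-bundle $V\to B$ on which the frame acts.

In each of these models, the formulas show that no component of $E_V$ is pointwise fixed.

*Step 2: negativity.* Apply Lemma 5.1 at $N$ points on each component of $E_V$. Let $\pi:\tilde V\to V$ be the resulting smooth surface. Let $R$ be the reduced curve consisting of the strict transform of $E_V$ and all exceptional curves other than the $\Gamma_P$.

Write a real divisor $M$ supported on $R$ as
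$$M=\pi^*A+\sum_PA_P,$$
where $A=\sum a_\Gamma\Gamma$ is supported on $E_V$ and $A_P$ is exceptional over $P$. For $P\in\Gamma$, the coefficient of $\Gamma_P$ in $A_P$ has absolute value at least $|a_\Gamma|$, because $\Gamma_P$ does not occur in $M$.

Only finitely many intersection matrices occur over the points $P$, and they are negative-definite. So $A_P^2\leq-\epsilon a_\Gamma^2$ for a constant $\epsilon>0$ independent of $P$ and $N$. Consequently
$$M^2\leq A^2-N\epsilon\sum a_\Gamma^2.$$
For large $N$ this is negative whenever $A\neq0$. If $A=0$, then $M$ is exceptional. Thus $R$ is negative-definite.

*Step 3: contraction.* Given an ample divisor $H$ on $\tilde V$, choose a $\mathbb Q$-divisor $M$ supported on $R$ so that $L=H+M$ is numerically trivial on $R$. Then $M$ is effective, and $L$ is nef, big and positive on all other curves. By Keel's theorem [K], such an $L$ is semiample provided that $L|_R$ is torsion.

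If $B$ is linear or supersingular, we carry out the whole construction over $\bar{\mathbb F}_p$, where this condition is automatic. If $B$ is an ordinary elliptic curve, then $V=B\times\mathbb P^1$. We choose the points $P$ over torsion points of $B$. We choose $H$ in the span of $\{0\}\times\mathbb P^1$, $B\times\{1\}$ and the exceptional curves. The dual graph of $R$ is a forest. On each copy of $B$ in $R$, the class $L$ has degree zero and is supported on torsion points. So $L|_R$ is torsion here as well.

Let $\tilde V\to X$ be the contraction of $R$. The frame freely generates $\Theta_X$ in codimension one, hence everywhere. The surface $X$ is birationally ruled with $\omega_X=\mathcal O_X$, so it is singular. ∎

## 6. Twistor lines and homeomorphisms

Now let $p=2$. Let $Y$ be a simply-connected Enriques surface with normal K3-like covering $X$. Then $\Theta_X=\mathfrak g\otimes\mathcal O_X$ by [S, Proposition 5.8].

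For each singular point $x\in X$, the vector fields fixing $x$ form the *canonical line* $\mathfrak l_x\subset\mathfrak g$. A $p$-closed vector field outside $\mathfrak l_x$ defines an action that is free near $x$, with smooth quotient [S, Proposition 2.4]. The Enriques surfaces on the twistor line are the quotients $X/G$ by free actions of height-one group schemes of order two.

We assume that the canonical lines are not all equal. This holds if the singularities lie in at least three fibers of an elliptic fibration $X\to\mathbb P^1$ with reduced fibers. Indeed, $\mathfrak g$ then injects into $H^0(\Theta_{\mathbb P^1})$ by [S, Proposition 7.1], and a non-zero vector field on $\mathbb P^1$ has at most two zeros. In particular, it holds in the general situation of twelve nodal fibers.

We call a surface $Y'$ *universally homeomorphic* to $Y$ if some Frobenius twist of $Y'$ is a finite purely inseparable image of $Y$.

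**Theorem 6.1.** *A smooth surface $Y'$ with numerically trivial canonical class is universally homeomorphic to $Y$ if and only if it is a Frobenius twist of an Enriques surface on the twistor line of $Y$.*

*Proof.* The condition is clearly sufficient. Conversely, let $X\to Z$ be finite and purely inseparable, with $Z$ a Frobenius twist of $Y'$. Put $K=k(X)$. After changing the twist, there is some $t\in k(Z)$ that is not a square in $K$.

The fields $K_i=k(Z)K^{2^i}$ give a tower of normal surfaces
$$X=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_n=Z.$$
Each step $\pi_i$ has degree two, with $K_{i+1}=K_i^2(t)$. We have $n\geq1$, because $X$ is singular.

We work outside finite sets. For $i<n$, let $\mathcal N_i\subset\Omega^1_{X_i}$ be the saturated subsheaf spanned generically by $dt$, and let $\mathcal L_i$ be the quotient. The theory of foliations [E] gives exact sequences
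$$0\longrightarrow\mathcal L_i^{\otimes2}\longrightarrow\pi_i^*\Omega^1_{X_{i+1}}\longrightarrow\mathcal N_i\longrightarrow0.$$
For $i+1<n$, the map $\pi_i^*\mathcal N_{i+1}\to\mathcal N_i$ sends $dt$ to $dt$, so it has an effective zero divisor $W_i$. Taking determinants, we get
$$\pi_i^*\omega_{X_{i+1}}=\omega_{X_i}\otimes\mathcal L_i\quad\text{and}\quad\pi_i^*\mathcal L_{i+1}=\mathcal L_i^{\otimes2}(W_i).$$

The class $\mathcal L_0$ is effective, being a quotient of a free sheaf. By induction, all $\mathcal L_i$ become effective on $X$. Their product is the pullback of $\omega_Z$, which is numerically trivial. Hence $\mathcal L_0$ is trivial and all $W_i$ vanish. In particular, $X_1=X/G$ is the quotient by a $p$-closed global vector field $D$.

Suppose $n\geq2$. Choose a singular point $x$ with $D\notin\mathfrak l_x$. Then $X_1$ is smooth at the image $y$ of $x$, and $X$ is locally given by $z^2=f$. The form $df$ has an isolated zero at $y$, and spans the kernel of $\pi_0^*\Omega^1_{X_1}\to\mathcal N_0$ nearby.

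Let $\nu$ be a generator at $y$ for the reflexive extension of $\mathcal N_1$. Since $W_0=0$, the form $df\wedge\nu$ has no zeros in codimension one near $y$. So it does not vanish at $y$, a contradiction.

Thus $Z=X/G$. As $Z$ is smooth, $X\to Z$ is flat. The morphism $G\times X\to X\times_ZX$ of finite flat $X$-schemes is an isomorphism in codimension one, hence everywhere. So the action is free. ∎
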